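\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tv}{\mathbb{TV}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Bl}{Bl}

\newtheorem{Theorem}{Theorem}[section]
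\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Arbitrary Mutations of Laurent Polynomials\\ and Flat Families over Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if finitely many Laurent polynomials are related by volume preserving birational transformations, then their toric varieties are fibers of one flat projective family over a smooth connected curve. For a single elementary transformation this is a theorem of Ilten, and the curve is $\PP^1$. We show that in general the genus of the curve cannot be bounded, even for toric Fano varieties.

\medskip\noindent
\emph{Key words:} toric varieties; mutations; deformations; mirror symmetry; modular curves
\end{abstract}

\section{Introduction}

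Let $K=\CC(z_1,\ldots,z_n)$ be the function field of the torus $T=(\CC^*)^n$, and put
\[
\omega=\dlog z_1\wedge\cdots\wedge\dlog z_n.
\]

\begin{Definition}[{\cite{GU}, \cite[Definition~1.1]{Ilten}}]\label{def:mut}
A $\CC$-automorphism $\phi$ of $K$ is a \emph{mutation} of the Laurent polynomial $f$ if it fixes $\omega$ and takes $f$ to a Laurent polynomial.
\end{Definition}

\begin{Example}\label{ex:elem}
For any Laurent polynomial $g\neq0$ in $z_2,\ldots,z_n$, the substitution $z_1\mapsto z_1/g$ fixes $\omega$. Mutations of this shape will be called \emph{elementary}.
\end{Example}

Suppose that the origin is an interior point of the Newton polytope $\Delta(f)$, and write $\tv(\Delta(f))$ for the toric variety of its face fan. Ilten \cite[Theorem~1.3]{Ilten} showed that for an elementary mutation $\phi$, the varieties $\tv(\Delta(f))$ and $\tv(\Delta(\phi(f)))$ are fibers of a flat projective family over~$\PP^1$. In this article we treat all mutations in the sense of Definition~\ref{def:mut}, and any finite number of them at once.

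\begin{Theorem}\label{thm:main}
Let $f$ be a Laurent polynomial with the origin in the interior of $\Delta(f)$, and let $\phi_0=\mathrm{id},\phi_1,\ldots,\phi_h$ be arbitrary mutations of $f$. Then the origin is interior to each $\Delta(\phi_\alpha(f))$, and there are a smooth connected projective curve $B$, distinct points $b_0,\ldots,b_h\in B$, and a flat projective family $\pi\colon\cX\to B$ with
\[
\pi^{-1}(b_\alpha)\cong\tv(\Delta(\phi_\alpha(f)))\qquad\text{for all }\alpha.
\]
The family may be chosen to have the following further properties.
\begin{enumerate}
\item[\rm(1)] If the vertices of $\Delta(f)$ are primitive, then $-K_{\cX/B}$ is $\QQ$-Cartier and relatively ample over the open subset of $B$ where the fibers are normal.
\item[\rm(2)] If there are $n$ algebraically independent Laurent polynomials of which every $\phi_\alpha$ is a mutation, then $B=\PP^1$.
\end{enumerate}
\end{Theorem}

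The map of Example~\ref{ex:elem} is a mutation of $z_1^{-1},z_2,\ldots,z_n$, so (2) contains Ilten's theorem. One would like to take $B=\PP^1$ in all cases. This is impossible, already for one mutation.

\begin{Theorem}\label{thm:genus}
Let $\ell\geq5$ be a prime. There are a Laurent polynomial $f$ in $2\ell-1$ variables, with the origin in the interior of $\Delta(f)$, and a mutation $\phi$ of $f$ with the following property. If $\tv(\Delta(f))$ and $\tv(\Delta(\phi(f)))$ are fibers of a flat projective family over a smooth connected projective curve $B$, then $B$ dominates the modular curve $X_0(\ell)$. In $4\ell-1$ variables there is such an example in which both polytopes have primitive vertices, so that both varieties are Fano.
\end{Theorem}

The curve $X_0(11)$ has genus one, and the genus of $X_0(\ell)$ tends to infinity with $\ell$. We do not determine the smallest dimension in which $\PP^1$ fails to suffice.

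Ilten's pencil was shown to be $\QQ$-Gorenstein for Fano polygons in \cite{ACC}, and was extended to toric pairs by Petracci \cite{Petracci}. Iterating it does not give Theorem~\ref{thm:main}, for two reasons. A sequence of elementary mutations only gives a chain of pencils, and these might lie in different components of a Hilbert scheme. Moreover, it follows from work of Loginov and Zhang \cite{LZ} that for $n\geq4$ the maps of Example~\ref{ex:elem} and the automorphisms of $T$ do not generate all volume preserving maps. Families with many toric fibers have been constructed from cluster varieties \cite{GHKK} and from polyptych lattices \cite{EHM}. Filip \cite{Filip} combined the elementary mutations of a polynomial in two variables into one deformation of an affine toric threefold. The idea that all torus charts of a log Calabi--Yau variety should give toric specializations of a single Fano variety appears in a conjecture of Corti~\cite{Corti}.

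Our strategy comes from the mirror construction of Keel and Yu \cite{KY}. They count rational curves on a smooth \emph{affine} log Calabi--Yau variety containing a torus, and obtain an algebra which is determined by its trace forms, and hence independent of the torus. The filtration of such an algebra by a regular function is studied in \cite{KWY}; see also \cite{GS} for a construction by virtual counts. We have no affineness at our disposal, so we prove what we need directly. The key point is the product formula of Section~\ref{sec:curves}, an analogue of the broken line formula of \cite{GHKK}. It gives a deformation of $\tv(\Delta(f))$ in Section~\ref{sec:fam}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} by comparing these deformations. Section~\ref{sec:modular} contains the proof of Theorem~\ref{thm:genus}, and can be read independently.

Here is our notation. Let $N=\ZZ^n$ be the lattice of exponents of the monomials $z^v$, and $M$ its dual. We identify $m\in M$ with the \emph{monomial valuation} of $K$ given on Laurent polynomials by $m(g)=\min\la m,\Delta(g)\ra$. By a \emph{divisor} $E$ of $K$ we mean a prime divisor on a smooth model of~$K$, identified with its valuation $\ord_E$. We use two standard facts. The non-zero monomial valuations are exactly the positive integer multiples of the $\ord_E$ with $\ord_E\omega<0$, see \cite[Section~1]{KY}. And if $\ord_E\omega=0$ and $\ord_E$ vanishes on all monomials, then $E$ is a prime divisor on $T$, since exceptional divisors over a smooth variety have positive discrepancy.

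\section{Counting rational curves}\label{sec:curves}

Fix a finite set $S$ of divisors $E$ of $K$ with $\ord_E\omega=0$, none of which is a prime divisor on $T$. Define $w_E\in M$ by $\la w_E,v\ra=\ord_E z^v$. By the above, $w_E\neq0$. For $a\in\NN^S$ put $w(a)=\sum a_Ew_E$. Fix also distinct complex numbers $q_1=0$, $q_2$, $q_3$.

\begin{Definition}
Let $L\supset K$ be an algebraically closed field, let $m_1,\ldots,m_r\in M$ with $1\le r\leq3$, and let $a\in\NN^S$. A \emph{curve} of type $(m_1,\ldots,m_r;a)$ is an embedding $\psi\colon K\to L(s)$ over $\CC$ of the form
\begin{equation}\label{eq:curve}
\psi(z^v)=z^v\prod_{i=1}^r(s-q_i)^{\la m_i,v\ra}\prod_j(s-p_j)^{\la w_j,v\ra},\qquad w_j=w_{E_j},
\end{equation}
such that $\ord_{p_j}\circ\psi=\ord_{E_j}$ for all $j$. Here each $E\in S$ occurs $a_E$ times among the $E_j$, and the \emph{roots} $p_j$ are distinct elements of $L\setminus\{q_1,\ldots,q_r\}$. The type, and the curve, are \emph{balanced} if $\sum m_i+w(a)=0$.
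\end{Definition}

As $w_j\neq0$, a curve determines the set of pairs $(p_j,E_j)$. Let $d\colon L(s)\to\Omega_{L/\CC}\otimes_LL(s)$ be the extension of the differential of $L$ with $ds=0$, and put $\psi(\omega)=\bigwedge_k\dlog\psi(z_k)$. For each $E\in S$, write
\begin{equation}\label{eq:local}
\omega=g_{E,0}\,dg_{E,1}\wedge\cdots\wedge dg_{E,n},\qquad \ord_Eg_{E,k}\geq0.
\end{equation}

\begin{Lemma}\label{lem:finite}
Every curve satisfies $\psi(\omega)=\omega$. The number of curves of a given type is finite and does not depend on $L$.
\end{Lemma}

\begin{proof}
For any tuple of distinct $p_j\in L\setminus\{q_1,\ldots,q_r\}$, formula \eqref{eq:curve} defines an embedding of~$K$, because the leading coefficients $z^v$ at $s=\infty$ are linearly independent over $\CC$. Call the tuple \emph{regular} if for all $j$ and $k$ the function $\psi(g_{E_j,k})$ has no pole at $p_j$. The roots of a curve form a regular tuple. We have
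\begin{equation}\label{eq:dlog}
\dlog\psi(z^v)=\dlog z^v-\sum_j\la w_j,v\ra\frac{dp_j}{s-p_j}.
\end{equation}
Thus $\psi(\omega)$, as a rational function of $s$, has the value $\omega$ at $\infty$ and has no poles outside the $p_j$. For a regular tuple it has no pole at $p_j$ either, by \eqref{eq:local}. Hence $\psi(\omega)=\omega$.

It follows that $\dlog\psi(z^v)\wedge\omega=0$. Taking residues in \eqref{eq:dlog} gives $dp_j\wedge\omega=0$, so $p_j$ is algebraic over~$K$. The regular tuples therefore form a constructible subset of an affine space over $K$ whose points, in any field $L$, are algebraic over $K$. Such a set is finite.
\end{proof}

We next describe balanced curves without using the coordinates.

\begin{Lemma}\label{lem:intrinsic}
An embedding $\psi\colon K\to L(s)$ over $\CC$ is a balanced curve of type $(m_1,\ldots,m_r;a)$ for some $a$ if and only if
\begin{enumerate}
\item[\rm(i)] $\psi(g)$ has the value $g$ at $s=\infty$ for all $g\in K$;
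\item[\rm(ii)] $\ord_{q_i}\circ\psi=m_i$ for $i=1,\ldots,r$;
\item[\rm(iii)] for every other $p\in L$, the valuation $\ord_p\circ\psi$ is trivial, or equals $\ord_E$ where $E$ lies in $S$ or is a prime divisor on $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If (i)--(iii) hold, factoring $\psi(z^v)$ gives \eqref{eq:curve}, and the type is balanced by (i). Conversely, let $\psi$ be a balanced curve. Then (i) holds for monomials, and hence on $K$. Evaluating $\psi(\omega)=\omega$ at $s=q_i$ shows that the leading coefficients of $\psi(z_1),\ldots,\psi(z_n)$ at $q_i$ are algebraically independent over~$\CC$. This gives (ii).

For (iii) we may assume that $p$ is not a root. Then $\ord_p\circ\psi$ has a center on $T$, of codimension~$c$ say. If $c=0$ the valuation is trivial. Otherwise write $\omega=g_0\,dg_1\wedge\cdots\wedge dg_n$ in the local ring of the center, with $g_1,\ldots,g_c$ generating the maximal ideal. For $1\leq k\leq c$, the value of $d\psi(g_k)$ at $s=p$ is a multiple of $dp$, and it is zero if $\ord_p\psi(g_k)\geq2$. Since $\psi(\omega)$ does not vanish at $p$, we get $c=1$ and $\ord_p\psi(g_1)=1$.
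\end{proof}

Introduce variables $t=(t_E)_{E\in S}$. For $r=2,3$ set
\[
\la\!\la m_1,\ldots,m_r\ra\!\ra=\sum_\psi t^{a(\psi)}\in\CC[[t]],
\]
where $\psi$ runs over the balanced curves of all types $(m_1,\ldots,m_r;a(\psi))$.

Now choose $\xi\in M\otimes\mathbb R$ which is \emph{generic}, that is, injective on $N_\QQ$. From now on we take for~$L$ the field of series $\sum_{v\in N_\QQ}c_vz^v$, with $c_v\in\CC$, that have only finitely many terms with $\la\xi,v\ra$ below any given bound. It is complete for the valuation $\nu$ given by the least $\la\xi,v\ra$ that occurs. Its residue field is $\CC$ and its value group is divisible, so it is algebraically closed. Let $\fo$ be its valuation ring, with maximal ideal $\fm$. Let $n_\xi(m,a)$ be the number of curves of type $(m;a)$ with all roots in $\fm$, and put
\[
\vartheta_m=\sum_{a\in\NN^S}n_\xi(m,a)\,t^a\chi^{m+w(a)}\in\CC[M][[t]].
\]
Note that $\vartheta_m\equiv\chi^m$ modulo $(t)$.

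\begin{Theorem}\label{thm:product}
For $r=2,3$ and every generic $\xi$, the coefficient of $\chi^0$ in $\vartheta_{m_1}\cdots\vartheta_{m_r}$ is $\la\!\la m_1,\ldots,m_r\ra\!\ra$.
\end{Theorem}

We will show that the roots of a balanced curve cluster around the points $q_i$, and that the clusters may be counted separately.

\begin{Lemma}\label{lem:cluster}
Let $r\geq2$. Every root $p$ of a balanced curve lies in $q_i+\fm$ for some $i\leq r$.
\end{Lemma}

\begin{proof}
Let $\partial_0=\partial/\partial s$. For $1\leq k\leq n$ let $\partial_k=z_k\partial/\partial z_k$, acting termwise on $L$ and killing $s$. Consider the $(n+1)\times n$ matrix $(\partial_k\log\psi(z_l))$. By Lemma~\ref{lem:finite}, the minor omitting row $0$ equals~$1$. By Cramer's rule, there is then a derivation
\[
\nabla=\partial_0+\sum_{k=1}^nV_k\partial_k
\]
killing $\psi(K)$, where $\pm V_k\in L(s)$ is the minor omitting row $k$.

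By \eqref{eq:local}, $V_k$ has no pole at any root. The rows other than row $0$ are regular at the $q_i$ and at $\infty$. Row $0$ has at most simple poles at the $q_i$, and vanishes to order at least two at $\infty$ because the curve is balanced. Hence $V_k=P_k/\prod_i(s-q_i)$ for a polynomial $P_k$ of degree at most $r-2$. Extend $\nu$ to the Gauss valuation of $L(s)$, whose value on a polynomial is the least value of its coefficients. No $\partial_k$ decreases this valuation, so all entries of our matrix have non-negative valuation. Thus $P_k\in\fo[s]$.

Some element of $\psi(K)$ has a simple zero at $p$. Applying $\nabla$ to it and setting $s=p$ gives
\[
1=\sum_{k=1}^nV_k(p)\,\partial_kp.
\]
If $\nu(p)<0$, then $\nu(V_k(p))\geq-2\nu(p)$ and $\nu(\partial_kp)\geq\nu(p)$. If $p\in\fo$ and all $p-q_i$ are units, then $V_k(p)\in\fo$, and $\partial_kp\in\fm$ since $\fo=\CC+\fm$. In both cases the right-hand side lies in $\fm$, which is absurd.
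\end{proof}

To separate the clusters we use changes of coordinates which depend on $s$. Let $A=\fo[[s]]$, with maximal ideal $\fM=\fm+sA$. For $p\in\fm$, the prime element $s-p$ defines a valuation $\ord_p$ of $\Frac A$, extending the one on $L(s)$. Given $\varepsilon>0$, put
\[
\nu\Big(\sum c_ks^k\Big)=\min_k\,(\nu(c_k)+k\varepsilon).
\]
This is a valuation for which $A$ is complete, and the topology is independent of $\varepsilon$. The maps $\exp$ and $\log$ are inverse isometries between $\fM$ and $1+\fM$. For $c\in A$ and $p\in\fm$ with $\nu(p)\geq\varepsilon$,
\begin{equation}\label{eq:eval}
\nu(c(p))\geq\nu(c),\qquad \nu\Big(\frac{c-c(p)}{s-p}\Big)\geq\nu(c)-\varepsilon.
\end{equation}

Let $\Gamma=\Hom(N_\QQ,\fM)$, with $\nu(\gamma)=\min_v\nu(\gamma(v))$. For $\gamma\in\Gamma$, let $\sigma_\gamma$ be the continuous $\CC$-algebra endomorphism of $A$ given by $s\mapsto s$ and $z^v\mapsto z^v\exp\gamma(v)$. Working term by term, we get
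\begin{equation}\label{eq:lip}
\nu(\sigma_\gamma c-\sigma_{\gamma'}c)\geq\nu(c)+\nu(\gamma-\gamma').
\end{equation}
The case $\gamma'=0$ shows that $\sigma_\gamma$ is an isometric automorphism. These automorphisms form a group $\Sigma$, since $\sigma_\gamma\sigma_{\gamma'}=\sigma_{\gamma+\sigma_\gamma\circ\gamma'}$.

\begin{Lemma}\label{lem:move}
Let $p\in\fm$ with $\nu(p)\geq2\varepsilon$. Then $\sigma_\gamma(s-p)=e_\gamma\cdot(s-p_\gamma)$ with $e_\gamma\in1+\fM$ and $p_\gamma\in\fm$. Both $e_\gamma-e_{\gamma'}$ and $p_\gamma-p_{\gamma'}$ have valuation at least $\nu(\gamma-\gamma')+\varepsilon$.
\end{Lemma}

\begin{proof}
Put $c=\sigma_\gamma p\in A$. By \eqref{eq:eval}, $y\mapsto c(y)$ is a contraction of $\{y\in\fo\mid\nu(y)\geq2\varepsilon\}$. Let $p_\gamma$ be its fixed point. Then $s-c=e_\gamma\cdot(s-p_\gamma)$, where $e_\gamma=1-(c-c(p_\gamma))/(s-p_\gamma)\in1+\fM$. By~\eqref{eq:lip},
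\[
\sigma_{\gamma'}p-\sigma_\gamma p=(e_\gamma-e_{\gamma'})(s-p_\gamma)+e_{\gamma'}\cdot(p_{\gamma'}-p_\gamma)
\]
has valuation at least $\nu(\gamma-\gamma')+2\varepsilon$. Setting $s=p_\gamma$ gives the same bound for $p_{\gamma'}-p_\gamma$, and hence also for the first summand. As $\nu(s-p_\gamma)=\varepsilon$, the bound for $e_\gamma-e_{\gamma'}$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Call an embedding $\psi\colon K\to\Frac A$ over $\CC$ a \emph{disc} of type $(m;a)$ if
\[
\psi(z^v)=z^v\,u(v)\,s^{\la m,v\ra}\prod_j(s-p_j)^{\la w_j,v\ra},\qquad\ord_{p_j}\circ\psi=\ord_{E_j}.
\]
Here the $p_j\in\fm\setminus\{0\}$ are distinct, each $E$ occurs $a_E$ times among the $E_j$, and the \emph{unit} $u\in\Hom(N,A^*)$ is arbitrary. There are $n_\xi(m,a)$ discs with $u=1$. The same holds for any constant unit $\beta\in\Hom(N,\CC^*)$: extend $\beta$ to $N_\QQ$, and compose with the automorphism $z^v\mapsto\beta(v)z^v$ of $A$.

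By Lemma~\ref{lem:move}, applied with small $\varepsilon$, the automorphism $\sigma_\gamma$ takes the distinct prime ideals $(s)$, $(s-p_j)$ to the distinct prime ideals $(s)$, $(s-p_{j,\gamma})$. So $\sigma_\gamma\circ\psi$ is a disc of the same type. Its roots are the $p_{j,\gamma}$, and its unit is
\begin{equation}\label{eq:unit}
v\mapsto\exp\gamma(v)\cdot\sigma_\gamma(u(v))\prod_je_{j,\gamma}^{\la w_j,v\ra},
\end{equation}
which is congruent to $u$ modulo $\fM$.

Fix $a_1,\ldots,a_r\in\NN^S$ with $\sum_i(m_i+w(a_i))=0$. Put
\[
\beta_i(v)=\prod_{k\neq i}(q_i-q_k)^{\la m_k+w(a_k),v\ra}.
\]
Let $\mathcal D$ be the set of tuples $(\psi_1,\ldots,\psi_r)$, where $\psi_i$ is a disc of type $(m_i;a_i)$ whose unit $u_i$ is congruent to $\beta_i$ modulo $\fM$. The group $\Sigma^r$ acts on $\mathcal D$. Writing $(p_j)_{j\in J_k}$ for the roots of $\psi_k$, we consider two conditions on a tuple:
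\begin{align}
u_i(v)&=\beta_i(v)&&\text{for all }i,v;\label{eq:A}\\
u_i(v)&=\prod_{k\neq i}\Big((s+q_i-q_k)^{\la m_k,v\ra}\prod_{j\in J_k}(s+q_i-q_k-p_j)^{\la w_j,v\ra}\Big)&&\text{for all }i,v.\label{eq:B}
\end{align}
There are $\prod_in_\xi(m_i,a_i)$ tuples satisfying \eqref{eq:A}. Condition \eqref{eq:B} says that the $\psi_i$ arise from a single expression \eqref{eq:curve} by the substitutions $s\mapsto s+q_i$. So the tuples satisfying it correspond to the curves of type $(m_1,\ldots,m_r;\sum a_i)$ whose roots in $q_i+\fm$ are counted by $a_i$. By Lemma~\ref{lem:cluster}, every balanced curve arises in this way for exactly one choice of the $a_i$. It thus suffices to show that, for each of the two conditions, every $\Sigma^r$-orbit contains exactly one tuple satisfying it.

Fix a tuple in $\mathcal D$. Choose $\varepsilon$ so small that $\nu(p_j)\geq2\varepsilon$ for all its roots, and $\nu(u_i(v)-\beta_i(v))\geq\varepsilon$ for all $i$ and all $v$ in a basis of $N$. For $\gamma=(\gamma_i)\in\Gamma^r$, let $U_i(\gamma,v)$ be the right-hand side of the chosen condition for the tuple $(\sigma_{\gamma_i}\circ\psi_i)$. By \eqref{eq:unit}, this tuple satisfies the condition if and only if
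\[
\gamma_i(v)=\log\Big(U_i(\gamma,v)\cdot\sigma_{\gamma_i}(u_i(v))^{-1}\prod_{j\in J_i}e_{j,\gamma_i}^{-\la w_j,v\ra}\Big)
\]
for all $i$ and all $v$ in the basis. The argument of the logarithm lies in $1+\fM$, so the right-hand side defines a map $\Gamma^r\to\Gamma^r$. All factors in the argument are units. When $\gamma$ is replaced by $\gamma'$, each changes by an element of valuation at least $\nu(\gamma-\gamma')+\varepsilon$; this follows from Lemma~\ref{lem:move}, and from \eqref{eq:lip} applied to $u_i(v)-\beta_i(v)$. Our map is therefore a contraction of the complete space $\Gamma^r$, and has exactly one fixed point.
\end{proof}

\section{Families with a toric fiber}\label{sec:fam}

We keep the set $S$, and let $f$ be a Laurent polynomial with the origin in the interior of $\Delta(f)$. For $k\geq0$, consider the free $\CC[[t]]$-module of finite rank
\[
\cA_k=\bigoplus_{m(f)\geq-k}\CC[[t]]\,\vartheta_m\subset\CC[M][[t]].
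\]

\begin{Theorem}\label{thm:family}
Assume that $\ord_Ef\geq0$ for all $E\in S$. Then $\cA=\bigoplus_{k\geq0}\cA_k$ is a finitely generated graded algebra with $\cA_0=\CC[[t]]$. The fiber of the flat family $\Proj\cA\to\spec\CC[[t]]$ at $t=0$ is $\tv(\Delta(f))$.
\end{Theorem}

\begin{proof}
Let $v_\xi$ be the vertex of $\Delta(f)$ at which $\xi$ is minimal. We first claim that
\begin{equation}\label{eq:convex}
\la m',v_\xi\ra\geq m(f)\qquad\text{whenever $\chi^{m'}$ occurs in $\vartheta_m$}.
\end{equation}
Let $\psi$ be a curve of type $(m;a)$ with roots in $\fm$, and $m'=m+w(a)$. By assumption, $\psi(f)$ has no pole at any root. So it lies in $L[s,s^{-1}]$, and all exponents of $s$ in it are at least $m(f)$. For the Gauss valuation, $z^{-v_\xi}\psi(f)$ has value zero and reduces to a non-zero multiple of $s^{\la m',v_\xi\ra}$. Hence this power of $s$ occurs in $\psi(f)$, which proves \eqref{eq:convex}.

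Since $\vartheta_m\equiv\chi^m$, there is a unique $t$-adically convergent expansion $\vartheta_{m_1}\vartheta_{m_2}=\sum_mc_m\vartheta_m$ with $c_m\in\CC[[t]]$. By Theorem~\ref{thm:product},
\begin{equation}\label{eq:system}
\sum_mc_m\la\!\la m,m_3\ra\!\ra=\la\!\la m_1,m_2,m_3\ra\!\ra\qquad\text{for all }m_3\in M.
\end{equation}
Modulo $(t)$, the series $\la\!\la m,m_3\ra\!\ra$ is $1$ if $m_3=-m$ and $0$ otherwise. So \eqref{eq:system} determines the $c_m$ order by order. In particular, they do not depend on $\xi$.

Let $m_i(f)\geq-k_i$ and $k=k_1+k_2$. Suppose that $c_m\neq0$ for some $m$ with $m(f)<-k$. Among these $m$, pick one for which the $t$-adic order of $c_m$ is least. Then choose $\xi$ such that $\la m,v_\xi\ra=m(f)$. By \eqref{eq:convex}, $\chi^m$ occurs neither in $\vartheta_{m_1}\vartheta_{m_2}$ nor in any $\vartheta_{m''}$ with $m''(f)\geq-k$. The remaining terms $c_{m''}\vartheta_{m''}$ with $m''\neq m$ contribute to $\chi^m$ only in order higher than that of $c_m$. So nothing cancels the leading part of $c_m\chi^m$, a contradiction. Thus $\cA_{k_1}\cA_{k_2}\subset\cA_{k_1+k_2}$.

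In particular $\vartheta_0^2\in\CC[[t]]\vartheta_0$, so $\vartheta_0$ is a unit of $\CC[[t]]$ and $\cA_0=\CC[[t]]$. Finally, $\cA/(t)$ is the semigroup algebra of the cone over the polar polytope of $\Delta(f)$, whose $\Proj$ is $\tv(\Delta(f))$. Finite generation follows from Nakayama's lemma in each degree.
\end{proof}

\begin{Example}
Take $f=x^{-1}y+2y+xy+y^{-1}$, as in \cite[Section~3]{Ilten}. Let $S$ consist of the divisor $E=\{1+x=0\}$ on the torus with coordinates $x$ and $y(1+x)$, so that $w_E=(0,-1)$. For $m=(i,j)$, the roots of a curve of type $(m;a)$ are any $a$ distinct solutions of $xp^i=-1$. Hence $\vartheta_m=\chi^m(1+t\chi^{w_E})^{|i|}$ if $i\xi_1<0$, and $\vartheta_m=\chi^m$ otherwise. In $\cA_2$ we find the relation $\vartheta_{(1,0)}\vartheta_{(-1,0)}=\vartheta_0^2+t\vartheta_0\vartheta_{(0,-1)}$, which deforms a binomial equation of $\PP(1,1,2)$.
\end{Example}

\section{Proof of main theorem}\label{sec:main}

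Let $f$ and $\phi_0,\ldots,\phi_h$ be as in Theorem~\ref{thm:main}. Let $T_\alpha$ be the torus with function field $K$ and coordinates $\phi_\alpha^{-1}(z_1),\ldots,\phi_\alpha^{-1}(z_n)$. Its logarithmic volume form is $\omega$, and $f$ is the regular function on it given by the Laurent polynomial $\phi_\alpha(f)$. Monomial valuations are characterized by $\omega$, so all these tori have the same set $\cV$ of monomial valuations. The origin is interior to the Newton polytope exactly when $m(f)<0$ for all non-zero $m\in\cV$. This proves the first assertion.

Let $S_\alpha$ be the finite set of divisors of $K$ which are prime divisors on some $T_\beta$ but not on $T_\alpha$. Each $E\in S_\alpha$ has $\ord_E\omega=0$ and $\ord_Ef\geq0$. So the previous two sections apply to $T_\alpha$, $S_\alpha$ and $f$. We mark the resulting objects with an index $\alpha$, and call the variables $t_\alpha=(t_{\alpha,E})_{E\in S_\alpha}$. Our aim is to identify the generic fibers of the families $\Proj\cA^\alpha$.

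Fix $m_1,\ldots,m_r\in\cV$, and work over an algebraic closure of $K$. By Lemma~\ref{lem:intrinsic}, the set of balanced curves $\psi$ for these valuations is the same for all $\alpha$. Let $S_*=\bigcup S_\alpha$. For $E\in S_*$, let $a_E(\psi)$ be the number of points $p$ with $\ord_p\circ\psi=\ord_E$. In new variables $t_E$, put
\[
Z(m_1,\ldots,m_r)=\sum_\psi\prod_{E\in S_*}t_E^{a_E(\psi)}.
\]
Any $D\in S_*\setminus S_\alpha$ is a prime divisor on $T_\alpha$. Let $g_{\alpha,D}$ be its equation there. The divisor of $\psi(g_{\alpha,D})$ has degree zero, so
\[
a_D(\psi)=-\sum_im_i(g_{\alpha,D})-\sum_{E\in S_\alpha}a_E(\psi)\ord_Eg_{\alpha,D}.
\]
We therefore set
\[
t_{\alpha,E}=t_E\prod_{D\in S_*\setminus S_\alpha}t_D^{-\ord_Eg_{\alpha,D}},\qquad
\lambda_\alpha(m)=\prod_{D\in S_*\setminus S_\alpha}t_D^{-m(g_{\alpha,D})},
\]
and obtain
\begin{equation}\label{eq:compare}
Z(m_1,\ldots,m_r)=\lambda_\alpha(m_1)\cdots\lambda_\alpha(m_r)\,\la\!\la m_1,\ldots,m_r\ra\!\ra_\alpha.
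\end{equation}

Consider the integral domains
\[
\Lambda_\alpha=\CC\big[t_D^{\pm1}\mid D\in S_*\setminus S_\alpha\big][[t_\alpha]].
\]
Each is a subspace of the space of all formal sums of Laurent monomials in the $t_E$, $E\in S_*$, and in each the product is the convolution of coefficients. Hence $\Lambda=\bigcap\Lambda_\alpha$ is a subring of every~$\Lambda_\alpha$. By \eqref{eq:compare} it contains all the series $Z$. Let $F=\Frac\Lambda$.

Extend the scalars of $\cA^\alpha$ to $\Lambda_\alpha$, and use in each degree the basis $\theta_m=\lambda_\alpha(m)\vartheta^\alpha_m$. In degree~$k$ it is indexed by the finite set $I_k=\{m\in\cV\mid m(f)\geq-k\}$, which does not depend on $\alpha$. For $m_i\in I_{k_i}$ and $k=k_1+k_2$, write $\theta_{m_1}\theta_{m_2}=\sum_{m\in I_k}c_m\theta_m$. By \eqref{eq:system} and \eqref{eq:compare},
\[
\sum_{m\in I_k}c_mZ(m,m_3)=Z(m_1,m_2,m_3)\qquad\text{for all }m_3\in\cV.
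\]
This linear system has coefficients in $\Lambda$ and does not involve $\alpha$. It has rank $|I_k|$, since letting $m_3$ run over the negatives of $I_k$ in the lattice of $T_\alpha$ gives a matrix which is invertible modulo $(t_\alpha)$. So the $c_m$ lie in $F$ and are the same for all $\alpha$.

Choose $d>0$ such that the $d$th Veronese subalgebra of each $\cA^\alpha$ is generated in degree one. The $\theta_m$ with $m\in I_d$ embed each family in the same projective space, and we get morphisms from the schemes $\spec\Lambda_\alpha$ to its Hilbert scheme. By the previous paragraph, their restrictions to the generic points all factor through a single $F$-point. Let $H$ be the closure of the image of this point. It is an irreducible projective variety containing the image of every $\spec\Lambda_\alpha$. Setting $t_\alpha=0$ and $t_D=1$ for $D\in S_*\setminus S_\alpha$, we see from Theorem~\ref{thm:family} that $H$ has a point parametrizing $\tv(\Delta(\phi_\alpha(f)))$.

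Any finite subset of an irreducible projective variety lies in the image of a smooth connected projective curve $B$. Pulling back the universal family gives $\pi\colon\cX\to B$. After replacing $B$ by a finite cover, rational if $B$ is, we may take the points $b_\alpha$ distinct. It remains to arrange (1) and~(2).

For (1), assume that the vertices of $\Delta(f)$ are primitive, and let $\cA$ be the algebra of Theorem~\ref{thm:family} for $T_0$. The toric ring $\cA/(t_0)$ is normal and Gorenstein, with canonical module generated in degree one. Hence $\cA$ is Gorenstein with canonical module $\cA(-1)$. The generic fiber $X$ of $\Proj\cA$ is thus geometrically normal and connected, and its dualizing sheaf is the sheaf associated to $\cA(-1)$. Consider the closed subset of $\Proj\cA$ where the degrees of the non-vanishing homogeneous elements have a common factor greater than one. By primitivity it has codimension at least two in the special fiber, and so also in $X$. Away from it, the sheaves associated to the $\cA(k)$ are the powers of one line bundle. Therefore $-dK_X$ is the hyperplane class.

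This property descends to the generic point of $H$, and spreads out to the universal family over a dense open subset $H^\circ$. We require the image of $B$ to contain a point of $H^\circ$ as well. Then $-dK_{\cX/B}$ is the hyperplane class on the generic fiber of $\pi$. The normal fibers are integral, so over their locus the two classes differ by a sum of fibers. This gives (1).

For (2), let $g_1,\ldots,g_n$ be algebraically independent and regular on every $T_\alpha$. Fix $m_1,\ldots,m_r$. By Lemma~\ref{lem:intrinsic}, the functions $\psi(g_k)$ have poles only at the $q_i$, of orders independent of the balanced curve~$\psi$. Any $g\in K$ satisfies a polynomial equation with coefficients in $\CC[g_1,\ldots,g_n]$, so the degree of $\psi(g)$ is also bounded independently of $\psi$. Taking $g\neq0$ with $\ord_Eg>0$ bounds $a_E(\psi)$. Thus all the series $Z$ are polynomials, and we may replace $F$ by $\CC(t_E\mid E\in S_*)$. Then $H$ is dominated by a smooth projective rational variety. Any finite subset of such a variety lies in the image of a morphism from $\PP^1$ \cite[Theorem~IV.3.9]{Kollar}, so we may take $B=\PP^1$. Theorem~\ref{thm:main} is proved.

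\section{Mutations and modular curves}\label{sec:modular}

We turn to Theorem~\ref{thm:genus}. Our two toric varieties will be built from a cycle of rational curves with an action of $G=\mu_\ell$. A family containing both will be forced to smooth the cycle, and will so produce a varying elliptic curve with a subgroup of order $\ell$. Indices $i$ run over $\ZZ/\ell$.

Let $P=\PP^{\ell-1}\times\PP^{\ell-1}$, with hyperplane bundles $L_1$ and $L_2$. In this section $p_i$ and $q_i$ denote the coordinate points of the two factors. Let $W=\PP(L_1\oplus L_2)\to P$. This is the blowup of $\PP^{2\ell-1}$ along two complementary coordinate subspaces, spanned by the $p_i$ and by the $q_i$. Let $L_3$ be the pullback of $\cO_{\PP^{2\ell-1}}(1)$. The nef cone of $W$ is generated by $L_1$, $L_2$, $L_3$, and $-K_W=(\ell-1)(L_1+L_2)+2L_3$ is ample. For a nodal curve $C\subset P$, or a flat family of such curves, put
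\[
Y(C)=W\times_P\Bl_CP.
\]
The fibers of the projection $\rho\colon Y(C)\to P$ are $\PP^1\times\PP^{2\ell-4}$ over $C$, and $\PP^1$ elsewhere. The singularities of $Y(C)$ are locally of the form $\{u_1u_2=u_3u_4\}$ times a smooth factor, so $Y(C)$ is normal.

Let $C_0\subset P$ be the cycle of $2\ell$ coordinate lines with successive nodes
\[
\ldots,\ (p_i,q_i),\ (p_{i+1},q_i),\ (p_{i+1},q_{i+1}),\ \ldots.
\]
Then $Y(C_0)$ is toric. Its lattice $N'$ is generated by vectors $e_i$, $e_i'$ with the single relation $\sum e_i+\sum e_i'=0$. The rays of $W$ are generated by $e_i$, $e_i'$ and $\pm\sum e_i$. The exceptional divisor $E$ of $Y(C_0)\to W$ is reduced, and its components correspond to $-e_i-e_{i+1}-e_i'$ and $-e_{i+1}-e_i'-e_{i+1}'$. With $x_i=z^{e_i}$ and $y_i=z^{e_i'}$, these two sets of vectors are the exponents of
\[
f_1=\sum_i(x_i+y_{i+1})+\prod_ix_i+\prod_iy_i,\qquad
f_2=\sum_i\frac{x_i+y_{i+1}}{x_iy_i\,x_{i+1}y_{i+1}}.
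\]
For small rational $\epsilon>0$, the pullback of the toric boundary of $W$ minus $\epsilon E$ is ample. It has coefficient $1$ on the old rays and $2\ell-3-\epsilon$ on the new ones. Choose positive integers with $c_1/c_2=2\ell-3-\epsilon$, and set
\[
f=f_1^{c_1}+f_2^{c_2}.
\]
Then $\Delta(f)$ is polar to the polytope of an ample $\QQ$-divisor, so its face fan is the fan of $Y(C_0)$.

For $k\in\ZZ$, let $G$ act on $\PP^{2\ell-1}$ with weight $i$ on the coordinate belonging to $p_i$, and weight $i+k$ on the one belonging to $q_i$. For a $G$-invariant curve $C$, let $Y_k(C)$ be the resulting quotient of $Y(C)$. Then $Y_k(C_0)$ is the variety $\tv(\Delta(f))$ obtained by regarding $f$ as a Laurent polynomial on the lattice
\[
N_k=N'+\ZZ\cdot\frac1\ell\sum_{i=0}^{\ell-1}\big(ie_i+(i+k)e_i'\big).
\]

\begin{Lemma}\label{lem:R}
There is an isomorphism $\CC(N_1)\to\CC(N_3)$ which takes $f$ to $f$ and respects the logarithmic volume forms up to sign.
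\end{Lemma}

\begin{proof}
We use the geometric $R$-matrix of Yamada \cite{Yamada}, see also \cite{ILP}. Put
\[
\kappa_i=\sum_{j=0}^{\ell-1}x_i\cdots x_{i+j-1}\,y_{i+j+1}\cdots y_{i+\ell-1},\qquad\delta=\prod_iy_i-\prod_ix_i.
\]
Then $y_i\kappa_i-x_i\kappa_{i+1}=\delta$. Define
\[
R(x_i)=\frac{y_i\kappa_i}{\kappa_{i+1}}=x_i+\frac{\delta}{\kappa_{i+1}},\qquad
R(y_i)=\frac{x_i\kappa_{i+1}}{\kappa_i}=y_i-\frac{\delta}{\kappa_i}.
\]
Thus $R$ fixes all $x_i+y_{i+1}$ and all $x_iy_i$, and exchanges $\prod x_i$ with $\prod y_i$. In particular it fixes $f$. Expanding a cyclic bidiagonal determinant gives
\[
\bigwedge_id(x_i+y_{i+1})\wedge\bigwedge_{i\neq0}\dlog(x_iy_i)=\pm\delta\,\omega',
\]
where $\omega'$ is the volume form of $N'$. So $R$ fixes a transcendence basis of $\CC(N')$, and is therefore an automorphism of this field. As $R(\delta)=-\delta$, we also get $R(\omega')=-\omega'$.

Since $\prod x_i\prod y_i=1$, the map $R$ takes $\prod x_i^iy_i^{i+k}$ to $\prod x_i^iy_i^{i-k}$. It thus extends to an isomorphism $\CC(N_k)\to\CC(N_{-k})$. The monomial map $x_i\mapsto y_i$, $y_i\mapsto x_{i+1}$ also fixes $f$, and takes $N_k$ to $N_{1-k}$. Both maps respect volume forms up to sign, as $N'$ has index $\ell$ in every $N_k$. Alternating them, we pass from $N_1$ through $N_{-1}$, $N_2$, $N_{-2}$ to $N_3$.
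\end{proof}

Choosing suitably oriented bases of $N_1$ and $N_3$, we obtain a mutation $\phi$ with $\tv(\Delta(f))=Y_1(C_0)$ and $\tv(\Delta(\phi(f)))=Y_3(C_0)$.

Next we describe the deformations of these varieties. The fixed points of $G$ in $P$ are the points $(p_i,q_j)$. Over a node of $C_0$, the fiber of $\rho$ is irreducible of codimension two, and $G$ acts non-trivially on its factor $\PP^{2\ell-4}$. Hence the fixed locus in $Y(C_0)$ has codimension at least three.

\begin{Lemma}\label{lem:def}
Every flat projective scheme over $\CC[[\tau]]$ with special fiber $Y_k(C_0)$ is isomorphic to $Y_k(\cC)$ for a $G$-invariant flat deformation $\cC\subset P_{\CC[[\tau]]}$ of $C_0$.
\end{Lemma}

\begin{proof}
Write $Y=Y(C_0)$. We first lift the cover $Y\to Y/G$, by the argument of Schlessinger~\cite{Schl}. Let $\cB$ be the direct image of $\cO_Y$ on $Y/G$, and let $\iota$ be the inclusion of the open set over which the cover is \'etale. On this set, $\cB$ lifts uniquely to an \'etale $G$-algebra $\cB_l^\circ$ modulo each $\tau^{l+1}$. Since $Y$ is Cohen--Macaulay and the complement has codimension at least three, $\iota_*\iota^*\cB=\cB$ and $R^1\iota_*\iota^*\cB=0$. We get exact sequences
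\[
0\to\cB\to\iota_*\cB^\circ_l\to\iota_*\cB^\circ_{l-1}\to0.
\]
So the $\iota_*\cB_l^\circ$ are compatible flat deformations of $\cB$, and their invariants are the structure sheaves of the given deformation. By Grothendieck's existence theorem, our scheme is $\cY/G$ for an equivariant flat projective deformation $\cY$ of $Y$.

As $C_0$ is a local complete intersection of codimension at least two, on $Y$ we have
\[
R\rho_*\cO=R\rho_*\cO(E)=\cO_P,\qquad R\rho_*\cO(-E)=I_{C_0},\qquad R\rho_*L_3=L_1\oplus L_2.
\]
In particular $H^1(Y,\cO)=H^2(Y,\cO)=0$, so $G$-linearized line bundles lift uniquely to $\cY$. Moreover $H^1$ vanishes for $L_1$, $L_2$, $L_3-L_1$, $L_3-L_2$ and $\cO(E)$, so eigensections of these bundles lift to eigensections. The first four bundles give an equivariant lift $\cY\to W_{\CC[[\tau]]}$ of $Y\to W$. We again write $\rho$ for the induced map to $P_{\CC[[\tau]]}$. The last bundle gives an invariant invertible ideal $\cM\subset\cO_\cY$ lifting $\cO(-E)$.

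By cohomology and base change, $\rho_*\cO_\cY$ is the structure sheaf, and the inclusion of $\rho_*\cM$ in it reduces modulo $\tau$ to $I_{C_0}\subset\cO_P$. So $\rho_*\cM$ is the ideal of an invariant flat deformation $\cC$ of $C_0$. It generates $\cM$, because this holds on the special fiber. We obtain an equivariant morphism $\cY\to Y(\cC)$. Blowing up a flat family of local complete intersections commutes with base change. Our morphism is thus an isomorphism on special fibers, and by flatness an isomorphism.
\end{proof}

\begin{Lemma}\label{lem:torelli}
Let $C$ and $C'$ be geometric generic fibers, over the same algebraically closed field, of $G$-invariant deformations of $C_0$ over $\CC[[\tau]]$. An isomorphism $Y_k(C)\cong Y_{k'}(C')$ induces an isomorphism $C\cong C'$ which is equivariant up to an automorphism of $G$. If $k=1$ and $k'=3$, then $C$ is smooth.
\end{Lemma}

\begin{proof}
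By semicontinuity, the fixed locus in $Y(C)$ has codimension at least three. By purity of the branch locus, the preimage of the smooth locus of $Y_k(C)$ is the set of smooth non-fixed points of $Y(C)$. This set is simply connected, since it has a dense open subset which is the complement in $W$ of a closed set of codimension at least two. Thus $Y(C)$ is the normalization of $Y_k(C)$ in the universal cover of its smooth locus. The given isomorphism therefore lifts to $Y(C)\cong Y(C')$, equivariantly up to an automorphism of $G$.

Since $2\ell-4>\ell-1$, any morphism $Y(C)\to\PP^{\ell-1}$ contracts the fibers of $Y(C)\to W$, and so factors through $W$. A nef class on $W$ of numerical dimension $\ell-1$ is a multiple of $L_1$ or $L_2$. So up to automorphisms of the target, the two components of $\rho$ are the only surjections $Y(C)\to\PP^{\ell-1}$ with connected fibers. Hence our isomorphism covers an automorphism of $P$. This takes $C$ to $C'$, as these are the loci over which the fibers jump.

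Suppose that $C$ has a node. The singular locus of a family of nodal curves is unramified over the base, so this node is the only one specializing to a certain node of $C_0$. It is then fixed by $G$, and so equals that node $(p_i,q_i)$ or $(p_{i+1},q_i)$. On the tangent plane of $C$ there, $G$ has the same weights as for $C_0$, namely $1$ and $-1$. On the factor $\PP^1$ of the fiber of $\rho$ it acts with weight $\pm k$ or $\pm(k-1)$, respectively. The ratio of this weight to the tangent weights is an element of $(\ZZ/\ell)/\pm1$. It is unaffected by automorphisms of $G$, and so is preserved by our isomorphism. For $k=1$ it is $0$ or $\pm1$, while for $k'=3$ it is $\pm2$ or $\pm3$. As $\ell\geq5$, in this case there can be no node.
\end{proof}

Now suppose that $Y_1(C_0)$ and $Y_3(C_0)$ are the fibers of a flat projective family over points $b$, $b'$ of a smooth connected projective curve $B$. Let $\Omega$ be an algebraically closed extension of $\CC(B)$ containing its completions at $b$ and $b'$. By Lemma~\ref{lem:def}, the generic fiber over $\Omega$ is of the form $Y_1(C)$ and also of the form $Y_3(C')$. Thus
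\begin{equation}\label{eq:generic}
Y_1(C)\cong Y_3(C'),\text{ and this isomorphism class is fixed by }\operatorname{Aut}(\Omega/\CC(B)).
\end{equation}
By Lemma~\ref{lem:torelli}, $C$ is a smooth curve of genus one. The group $G$ acts on it non-trivially and has prime order at least five, so it acts by translations. We get a subgroup of order $\ell$ of the Jacobian of $C$, and hence an $\Omega$-point of $X_0(\ell)$. By \eqref{eq:generic} and Lemma~\ref{lem:torelli}, this point is fixed by $\operatorname{Aut}(\Omega/\CC(B))$, so it defines a morphism $B\to X_0(\ell)$. The $j$-invariant of $C$ has a pole at $b$, since $C$ degenerates there to a cycle of rational curves. The morphism is therefore non-constant. This proves the first part of Theorem~\ref{thm:genus}.

For the second part, put $d=2\ell$. Let $v_0,\ldots,v_d$ generate $\ZZ^d$, with $(d+1)v_0+v_1+\cdots+v_d=0$. They are the primitive vertices of a simplex $\Delta'$ with $Q=\tv(\Delta')=\PP(d+1,1,\ldots,1)$, and $-v_0$ is an interior point of $\Delta'$. On the lattice $N_k\oplus\ZZ^d$, consider
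\[
\widetilde f=z^{-v_0}f+z^{v_0}+\cdots+z^{v_d}.
\]
Extending $\phi$ by the identity gives a mutation from the case $k=1$ to the case $k=3$. The polytope $\Delta(\widetilde f)$ is the free sum of $\Delta(f)$ and $\Delta'$ with center $(0,-v_0)$. It has the origin in its interior, and its vertices are primitive because their components in $\ZZ^d$ are. Its proper faces are the joins of proper, possibly empty, faces of the two summands. So the projection to $N_k$ maps each cone of its face fan onto a cone of the face fan of $\Delta(f)$. We get a morphism $\tv(\Delta(\widetilde f))\to Y_k(C_0)$ with connected fibers of dimension $d$, which over the big torus is a product with $Q$.

Take any flat projective deformation of $\tv(\Delta(\widetilde f))$ over $\CC[[\tau]]$. Nef line bundles on a projective toric variety have no higher cohomology. Hence the pullback of an ample bundle on $Y_k(C_0)$ lifts, and its section ring deforms flatly. So our morphism extends to a morphism onto a deformation of $Y_k(C_0)$, which is some $Y_k(\cC)$ by Lemma~\ref{lem:def}. On geometric generic fibers we obtain a morphism onto $Y_k(C)$ with connected fibers, all of dimension $d$ by semicontinuity. Restricting to a section through the big torus shows that one of these fibers is a deformation of $Q$. It is isomorphic to~$Q$, since a $\QQ$-factorial toric Fano variety which is smooth in codimension two is rigid \cite[Theorem~5.1]{Totaro}.

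A variety has at most one morphism of this kind, up to isomorphism of the target. Indeed, $Q$ has Picard number one and dimension greater than $2\ell-1$, so a second such morphism contracts the fiber $Q$ of the first. Since the fibers of the first are connected and equidimensional, the second contracts all of them by the rigidity lemma \cite[Lemma~1.6]{KM}. Thus each morphism factors through the other. Applying this to the generic fiber of a family over $B$ containing $\tv(\Delta(\widetilde f))$ for both $k=1$ and $k=3$, and to its conjugates, we again obtain \eqref{eq:generic}. As before, $B$ dominates $X_0(\ell)$. Theorem~\ref{thm:genus} is proved.

\end{document}
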